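\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Correlation inequalities and triviality for ferromagnets with
ultra sub-Gaussian spins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lebowitz and Gaussian inequalities and the tree diagram bound are
proven for all scalar ferromagnets whose single spin moments, divided by
the Gaussian ones, form a log-concave sequence. The class contains every
Lee--Yang measure, every even polynomial potential with sufficiently
negative mass term, and the Blume--Capel model up to crystal field
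$\log 4$. For these spins, and for all bounded spins close enough to the
Ising one, scaling limits in $d\geq 5$ dimensions are shown to be Gaussian
throughout the symmetric phase, including the critical point.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known nonperturbatively about scalar lattice fields rests
on comparing their correlation functions with Gaussian ones. The systems
in question are ferromagnets on a finite set $\Lambda$,
\begin{equation}
\label{i1}
\av{\Phi}=\frac1Z\int \Phi(\phi)\,
\exp\Big\{\frac12\sum_{x,y}J_{xy}\phi_x\phi_y\Big\}
\prod_{x\in\Lambda}\rho_x(d\phi_x)\,,
\end{equation}
with $J_{xy}=J_{yx}\geq0$, $J_{xx}=0$, and even probability measures
$\rho_x\neq\delta_0$ on $\R$. Let $G(x,y)=\av{\phi_x\phi_y}$ and let $U_4$
be the connected four-point function. The Lebowitz inequality
\cite{Leb} states that $U_4\leq0$, and the tree diagram bound of Aizenman
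\cite{Aiz} and Fr\"ohlich \cite{Fro} limits $-U_4$ by four propagators
meeting at a point. Together with the infrared bound \cite{FSS} they imply
that scaling limits above four dimensions are Gaussian, or `trivial'.
The infrared bound holds whatever the single spin measure. The other two
inequalities do not, and it is their range of validity that delimits the
triviality theorem.

The two inequalities are known to hold together in two situations. The
first is the Griffiths--Simon class \cite{SG} of spins that can be built
from ferromagnetically coupled Ising spins. This is the setting of
\cite{Aiz} and of the later extensions to four dimensions and to long
range couplings \cite{ADC,Panis}. The second consists of the densities
$e^{-W(\phi^2)}$ with $W$ convex, and their limits, which are accessible
to the random walk representation \cite{BFSp,Fro,BFSo,FFS}. It includes
the potentials of Ellis, Monroe, and Newman \cite{EMN}. Membership in the
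first class is notoriously hard to decide, while the second excludes, for
instance, all sextic potentials with a negative quartic term; see
\cite{EHL} for a recent discussion. Subcritical sharpness has lately been
established for general single spin measures \cite{PV}, but we know of no
such extension of triviality.

A third classical condition is the Lee--Yang property, namely that
$\int e^{h\phi}\rho(d\phi)$ has only imaginary zeros. It propagates from
single spins to every ferromagnet \cite{New74,LS}, and Newman deduced from
it that the fourth cumulant of any nonnegative linear combination of spins
is nonpositive \cite{New75a}. Whether it implies the pointwise inequality
$U_4\leq0$ has, to our knowledge, remained undecided. This is the first
nontrivial case of a question recently posed by Yu \cite{Yu}, who asks to
what extent the single spin Lee--Yang property forces the Ursell functions
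to alternate in sign, as they do for Ising spins \cite{Shl}.

We show that one moment condition, weaker than each of the three above,
suffices for both inequalities. Put
\begin{equation}
\label{i2}
\mu_{2k}=\int\phi^{2k}\rho(d\phi)\,,\qquad
a_k=\frac{\mu_{2k}}{(2k-1)!!}\,,\qquad a_0=1\,.
\end{equation}
Following Nayar and Oleszkiewicz \cite{NO}, $\rho$ is called
{\it ultra sub-Gaussian} if $a_{k+1}^2\geq a_ka_{k+2}$ for all $k\geq0$.
The tree diagram is
\begin{equation}
\label{i3}
\cT(x,y;u,v)=\sum_z G(x,z)H(z,y)H(z,u)G(z,v)\,,\qquad H=1+JG\,.
\end{equation}
For the nearest neighbor model on $\Z^d$ with coupling $\beta$ and a single
measure $\rho$ we use free boundary conditions and write $\beta_c$ for the
point where the susceptibility ceases to be finite. With
$B_L=[-L,L]^d\cap\Z^d$ and integers $L,r\geq1$, the smeared field is
\begin{equation}
\label{i4}
X=\Sigma_L^{-1/2}\sum_xf(x)\phi_x\,,\qquad
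\Sigma_L=\sum_{x,y\in B_L}G(x,y)\,,
\end{equation}
where $f:\Z^d\to[-1,1]$ vanishes outside $B_{rL}$. Then:

{\bf Theorem.} (i) If every $\rho_x$ in (\ref{i1}) is ultra sub-Gaussian,
in particular if every $\rho_x$ has the Lee--Yang property, then
\begin{equation}
\label{i5}
0\;\leq\;-U_4(x_1,x_2,x_3,x_4)\;\leq\;
\sum_{\pi}\cT(x_1,x_{\pi(2)};x_{\pi(3)},x_{\pi(4)})\,,
\end{equation}
with the sum over the permutations of $\{2,3,4\}$.

(ii) Let $d\geq5$ and let $\rho$ be ultra sub-Gaussian, with
$\int e^{c\phi^2}d\rho<\infty$ for all $c$. Then $0<\beta_c<\infty$, the
susceptibility diverges as $\beta\uparrow\beta_c$, and for all
$0<\beta\leq\beta_c$ and $\zeta\in\mathbb{C}$
\begin{equation}
\label{i6}
\Big|\av{e^{\zeta X}}-e^{\zeta^2\av{X^2}/2}\Big|
\leq C|\zeta|^4e^{C|\zeta|^2}L^{4-d}\,,
\end{equation}
where $C$ depends only on $d$ and $r$.

(iii) For $d\geq5$ and $K\geq1$ there is a $\delta>0$ such that the
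conclusions of (ii) also hold for every even $\rho$ on $[-K,K]$ with
$\int(\phi^2-1)^2d\rho\leq\delta$.
\medskip

Since $C$ is independent of $\rho$ and $\beta$, every limit of the fields
(\ref{i4}) as $L\to\infty$ is Gaussian, even if both are tuned with $L$.
Part (ii) covers the densities $e^{-P(\phi)+c\phi^2}$ for an arbitrary even
polynomial $P$ of degree at least four with positive leading coefficient,
once $c\geq c_0(P)$. It also covers the Blume--Capel model for crystal
fields $\Delta\leq\log4$, whereas the representation by Ising spins ends at
$\log2$ \cite{GKP,Yu}. Part (iii) shows that triviality holds on an open
neighborhood of the Ising measure within the even measures on $[-K,K]$.
Ursell functions of order six and higher, and the case $d=4$, are not
treated.

The walk expansion we use, and the way (\ref{i5}) is extracted from it,
go back to \cite{BFSp,Fro,BFSo}. In those works the convexity of $W$ makes
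the walk self-repelling for each value of its local times. This fails for
general spins. We show that the repulsion survives, at the level of the
two-point function, once the local times are integrated out, and that this
is all the inequalities require.

Section II sets up the expansion and isolates the condition on a single
spin. The correlation inequalities are formulated to all orders in Section
III.A and proven in Sections III.B and III.C, which gives part (i). Parts
(ii) and (iii) are derived in Section IV. Appendix A verifies ultra
sub-Gaussianity in the examples named above, and Appendix B deals with
spins close to the Ising one.

\section{From single spin moments to random walks}

This section rewrites the correlation functions of (\ref{i1}) as sums over
walks. Each visit of a walk modifies the measure at the visited site, and
our goal is to express the effect of that modification through the
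sequence $a_k$.

\subsection{Basics}

Throughout we assume that $\int e^{c_x\phi^2}d\rho_x<\infty$ for some
$c_x>\frac12\sum_yJ_{xy}$. Because
$\frac12\sum J_{xy}|\phi_x\phi_y|\leq\frac12\sum_x\phi_x^2\sum_yJ_{xy}$,
all integrals below then converge absolutely. For a list
$A=(x_1,\ldots,x_l)$ of sites, repetitions allowed, we set
$S(A)=\av{\phi_{x_1}\cdots\phi_{x_l}}$ and $S(\emptyset)=1$. Sums over
$y\in A$ run over the entries of the list, and $A\backslash y$ is the list
with that entry removed. Two classical facts will be used.

{\bf Griffiths inequalities} \cite{Gin}: for arbitrary even single spin
measures, $S(A)\geq0$, and $S(A)$ is nondecreasing in every coupling.

{\bf FKG inequality} \cite{FKG}: in an Ising ferromagnet, two nondecreasing
functions of the spins have nonnegative covariance.

Given $\rho$, define finite, nonzero, even measures by $\rho^{(0)}=\rho$ and
\begin{equation}
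\label{zb1}
\rho^{(k+1)}(d\phi)=d\phi\int_{\psi>|\phi|}\psi\,\rho^{(k)}(d\psi)\,.
\end{equation}
Up to normalization this is the zero bias transform of Goldstein and
Reinert \cite{GR}. By Fubini's theorem
\begin{equation}
\label{zb2}
\int\phi\,\Phi(\phi)\,d\rho^{(k)}=\int\Phi'(\phi)\,d\rho^{(k+1)}
\end{equation}
for $C^1$ functions $\Phi$ with $\Phi'$ integrable. As
$\phi\int_0^\phi e^{cs^2}ds\leq e^{c\phi^2}/c$, every $\rho^{(k)}$ inherits
the integrability of $\rho$. If $\rho$ lives on $[-K,K]$, so does
$\rho^{(k)}$. Taking $\Phi=\phi^{2j+1}$ in (\ref{zb2}) shows that the
transform shifts the sequence (\ref{i2}) by one step. Hence
\begin{equation}
\label{zb3}
F_k(h):=\int e^{h\phi}d\rho^{(k)}
=\sum_{j\geq0}\frac{a_{k+j}}{j!}\Big(\frac{h^2}{2}\Big)^j\,,
\qquad F_k'=hF_{k+1}\,.
\end{equation}

\subsection{The walk expansion}

For $n\in\mathbb{N}_0^\Lambda$ let $Z_n$, $S_n$, $G_n$ be the partition
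function and the correlation functions obtained from (\ref{i1}) by putting
$\rho_x^{(n_x)}$ in place of $\rho_x$. These measures are not normalized.
A walk $\omega:x\to y$ is a sequence $(\omega_0,\ldots,\omega_l)$,
$l\geq0$, with $\omega_0=x$ and $\omega_l=y$. We write
$J^\omega=\prod_{i=1}^lJ_{\omega_{i-1}\omega_i}$, let $n(\omega)_z$ be the
number of indices $i\in\{0,\ldots,l\}$ with $\omega_i=z$, and set
\begin{equation}
\label{walk1}
w_n(\omega)=J^\omega\,\frac{Z_{n+n(\omega)}}{Z_n}\,,\qquad w=w_0\,.
\end{equation}
The following is the expansion of \cite{BFSp} with the local times
integrated out. In this form it needs no regularity of the $\rho_x$.

\begin{lemma}
\label{walklemma}
For every $n$ and every list $A$ of odd length
\begin{equation}
\label{walk2}
S_n(x,A)=\sum_{y\in A}\;\sum_{\omega:x\to y}
w_n(\omega)\,S_{n+n(\omega)}(A\backslash y)\,.
\end{equation}
In particular $G_n(x,y)=\sum_{\omega:x\to y}w_n(\omega)$.
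\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_n$ denote the unnormalized integral, $\phi_A$ the product
of the spins in $A$, and $e_x$ the unit vector at $x$. By (\ref{zb2})
\[
[\phi_x\phi_A]_n=[\partial_x\phi_A]_{n+e_x}
+\sum_zJ_{xz}[\phi_z\phi_A]_{n+e_x}\,.
\]
Iterating $N$ times gives the terms of $Z_n$ times (\ref{walk2}) with fewer
than $N$ steps, plus a remainder carrying $N$ explicit factors of $J$.
Replace $J$ by $sJ$. Since the measures are even, each bracket is a power
series in $s$ with nonnegative coefficients that converges at $s=1$. The
remainder is thus $O(s^N)$ and is dominated coefficientwise by the left
hand side. At $s=1$ it is bounded by the tail of a convergent series.
\end{proof}

\subsection{The single site condition}

The second moment of the normalized $\rho^{(k)}$ in an external field $h$ is
\begin{equation}
\label{site1}
V_k(h):=\frac{F_k''(h)}{F_k(h)}=g_k(h)+h^2g_k(h)g_{k+1}(h)\,,\qquad
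g_k:=\frac{F_{k+1}}{F_k}\,.
\end{equation}
It is even in $h$. It is also nondecreasing for $h\geq0$, since $V_k'(h)$
is the covariance of $\phi^2$ and $\phi\tanh(h\phi)$, two increasing
functions of $|\phi|$, in the probability measure proportional to
$\cosh(h\phi)\rho^{(k)}(d\phi)$. The property of $\rho$ that we shall use is
\begin{equation}
\label{site2}
V_k(h)\leq V_0(h)\qquad\mbox{for all }k\geq1\,.
\end{equation}

\begin{lemma}
\label{sitelemma}
An ultra sub-Gaussian measure satisfies (\ref{site2}) for all real $h$.
\end{lemma}

\begin{proof}
By (\ref{site1}) it is enough to show $g_{k+1}\leq g_k$. This is a result
of Gurvits \cite{Gur,HNT}, and we include a short argument. The ratios
$r_N=a_{N+1}/a_N$ are nonincreasing by hypothesis. For $h\neq0$, (\ref{zb3})
gives
\begin{equation}
\label{site3}
g_k(h)=\sum_{N\geq k}p_k(N)\,r_N\,,\qquad
p_k(N)\propto\frac{a_N\,(h^2/2)^N}{(N-k)!}\,,
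\end{equation}
where $p_k$ is a probability distribution on $\{k,k+1,\ldots\}$. Now
$p_{k+1}(N)\propto(N-k)p_k(N)$. Reweighting by an increasing function
cannot raise the mean of a nonincreasing one, so $g_{k+1}\leq g_k$. The
case $h=0$ follows by continuity.
\end{proof}

To treat parts (ii) and (iii) of the Theorem together we introduce one
piece of terminology.

{\bf Definition:} The ferromagnet (\ref{i1}) is {\it admissible} if either
\begin{itemize}
\item[(A1)] every $\rho_x$ is ultra sub-Gaussian, or
\item[(A2)] every $\rho_x$ is supported in $[-K,K]$ and satisfies
(\ref{site2}) for $|h|\leq h_0$, where $h_0>K\max_x\sum_yJ_{xy}$.
\end{itemize}
Admissibility is preserved when couplings are lowered or sites are removed.

\section{The correlation inequalities}

\subsection{Formulation and illustration}

For $U\subset\Lambda$ let $G^U$ be the two-point function of the
ferromagnet restricted to $U$, set to zero if an argument lies outside $U$.

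\begin{theorem}
\label{ineq}
Let the ferromagnet be admissible, let $A$ be a list of odd length, and put
\[
D(x,A):=\sum_{y\in A}G(x,y)S(A\backslash y)-S(x,A)\,.
\]
\begin{itemize}
\item[(a)] (Gaussian inequality) $D(x,A)\geq0$.
\item[(b)] (Tree diagram bound) With the sum over ordered triples of
distinct entries of $A$,
\begin{equation}
\label{ineq1}
D(x,A)\leq\sum_{y,u,v\in A}\cT(x,y;u,v)\,S(A\backslash\{y,u,v\})\,.
\end{equation}
\item[(c)] (Simon--Lieb inequality) For $x\in U\subset\Lambda$,
\begin{equation}
\label{ineq2}
G(x,y)\leq G^U(x,y)+\sum_{u\in U,\,v\notin U}G^U(x,u)J_{uv}G(v,y)\,.
\end{equation}
\end{itemize}
\end{theorem}

For Ising spins (a) is due to Newman \cite{New75b} and (c) to Simon and
Lieb \cite{Sim,Lie}. If $A$ has three entries then $D=-U_4$, so (a) and (b)
yield (\ref{i5}). Iterating (a) bounds $S(A)$ by the sum over its Wick
pairings.

\noindent{\bf Illustration:}

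\noindent(i) For an Ising spin and $k\geq1$, the measure $\rho^{(k)}$ has
density $(1-\phi^2)^{k-1}/(2^k(k-1)!)$ on $[-1,1]$. Here $V_0=1$ and
$V_k<1$. Each visit of a walk softens the spin.

\noindent(ii) For a single site with the normalized measure $\rho^{(k)}$
one finds $U_4=3(a_ka_{k+2}-a_{k+1}^2)/a_k^2$. Thus the Lebowitz inequality
holds for all ferromagnets built from the measures
$\rho^{(0)},\rho^{(1)},\ldots$ if and only if $\rho$ is ultra sub-Gaussian.
In this sense (A1) is the widest condition that is stable under the walk
expansion.

\subsection{Self-repulsion of the walk}

All three inequalities will follow from the next lemma. It compares
different single spin measures, in the spirit of Wells' inequality
\cite{BLP}. The proof uses Ginibre's rotation of two copies \cite{Gin},
together with the fact that the signs of the rotated fields are
conditionally independent Ising ferromagnets. That fact is also the basis
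of the representation in \cite{EHL}.

\begin{lemma}
\label{repel}
In an admissible ferromagnet $G_n(u,v)\leq G(u,v)$ for all $n$, $u$, $v$.
\end{lemma}

\begin{proof}
We replace the measures one site at a time. It therefore suffices to show
that the two-point function does not increase when $\rho_x$ is replaced by
$\rho_x^{(k)}$, while every other site $y$ carries some fixed
$\rho_y^{(j)}$. Write $F,V$ for the functions $F_0,V_0$ of $\rho_x$, and
$\tilde F,\tilde V$ for $F_k,V_k$.

{\it Step 1: duplication.} Suppose first that $u,v\neq x$. Let $\E$ refer
to two independent samples $\phi,\phi'$ of the ferromagnet on
$\Lambda\backslash\{x\}$, and put
\[
t=\frac{\phi+\phi'}2\,,\quad q=\frac{\phi-\phi'}2\,,\quad
T=\sum_yJ_{xy}t_y\,,\quad Q=\sum_yJ_{xy}q_y\,.
\]
The fields acting on $x$ in the two samples are $h=T+Q$ and $h'=T-Q$.
Integrating over the spin at $x$, the difference of the two-point functions
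before and after the replacement is
\begin{equation}
\label{rep1}
\frac{\E[\phi_u\phi_vF(h)]}{\E[F(h)]}
-\frac{\E[\phi_u\phi_v\tilde F(h)]}{\E[\tilde F(h)]}
=\frac{\E\big[(t_uq_v+q_ut_v)\Psi(T,Q)\big]}{\E[F(h)]\,\E[\tilde F(h)]}\,,
\end{equation}
where $\Psi(T,Q)=F(h)\tilde F(h')-\tilde F(h)F(h')$. Here we have
antisymmetrized in the two samples and used
$\phi_u\phi_v-\phi'_u\phi'_v=2(t_uq_v+q_ut_v)$. The function $\Psi$ is odd
in $T$ and odd in $Q$.

{\it Step 2: the mixed derivative of $\Psi$.} Let $T,Q\geq0$, so that
$h\geq|h'|$. In case (A2) assume also $T+Q\leq h_0$. Then $\tilde V\leq V$
on $[-h,h]$, by Lemma \ref{sitelemma} or by hypothesis. The Wronskian
$F'\tilde F-F\tilde F'$ vanishes at the origin and has derivative
$F\tilde F(V-\tilde V)\geq0$. So $F/\tilde F$ is nondecreasing on $[0,h]$,
and $\Psi(T,Q)\geq0$. Since
$\partial_T\partial_Q=\partial_h^2-\partial_{h'}^2$,
\begin{eqnarray}
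\label{rep2}
\partial_T\partial_Q\Psi&=&F(h)\tilde F(h')\big[V(h)-\tilde V(h')\big]
+\tilde F(h)F(h')\big[V(h')-\tilde V(h)\big]
\nonumber\\
&\geq&\Psi(T,Q)\big[V(h)-V(h')\big]\;\geq\;0\,.
\end{eqnarray}
The last inequality holds because $V$ is nondecreasing in the modulus of
its argument.

Let $s_\alpha(T)={\rm sgn}(T)$ for $|T|>\alpha$ and $s_\alpha(T)=0$
otherwise. This is an odd, nondecreasing function. As $\Psi$ is odd in both
variables,
\begin{equation}
\label{rep3}
\Psi(T,Q)=\int_0^\infty\!\!\int_0^\infty
(\partial_T\partial_Q\Psi)(\alpha,\gamma)\,
s_\alpha(T)s_\gamma(Q)\,d\alpha\,d\gamma\,.
\end{equation}
Only $\alpha+\gamma\leq|T|+|Q|=\max(|h|,|h'|)$ contributes. In case (A2)
this maximum is below $h_0$. So in either case (\ref{rep2}) shows that the
weight in (\ref{rep3}) is nonnegative wherever it is needed. The integral
of the modulus of the integrand is then $|\Psi(T,Q)|$, and Fubini's theorem
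allows us to insert (\ref{rep3}) into (\ref{rep1}).

{\it Step 3: positivity.} It remains to show that
$\E[t_uq_vs_\alpha(T)s_\gamma(Q)]\geq0$; the term with $u$ and $v$
interchanged is identical. The law of $(t,q)$ is proportional to
\[
\exp\Big\{\sum_{y,z\neq x}J_{yz}(t_yt_z+q_yq_z)\Big\}
\prod_{y\neq x}\nu_y(dt_y,dq_y)\,,
\]
where $\nu_y$ is the image of two copies of the even measure at $y$. Each
$\nu_y$ is invariant under $t_y\mapsto-t_y$ and, separately, under
$q_y\mapsto-q_y$. Condition on all $|t_y|$ and $|q_y|$, assigning a uniform
random sign to any variable that vanishes. The signs of $t$ and the signs
of $q$ are then two independent Ising ferromagnets in zero field. In the
first, $t_u$ and $s_\alpha(T)$ are nondecreasing functions of the signs
with mean zero. By the FKG inequality their product has nonnegative
conditional mean, and the same holds for $q_vs_\gamma(Q)$. Hence
(\ref{rep1}) is nonnegative.

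{\it Step 4: the case $u=x$ or $v=x$.} Adjoin two Ising spins
$\sigma,\sigma'$, coupled with strength $\epsilon$ to $u$ and to $v$
respectively. Steps 1 to 3 use (\ref{site2}) only at the site $x$, where the
range of the field grows by at most $2\epsilon$. They therefore apply to
$\av{\sigma\sigma'}$ for small $\epsilon$. Before and after the replacement
$\av{\sigma\sigma'}$ equals $\epsilon^2\av{\phi_u\phi_v}+O(\epsilon^4)$, the
last expectation being taken without the extra spins. Divide by
$\epsilon^2$ and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of the inequalities}

Lemma \ref{repel} controls only two-point functions. Higher correlations are
reached by changing the order in which the walks are summed.

\begin{proof}[Proof of Theorem \ref{ineq}(a)]
Let $B$ be a list of even length. Apply Lemma \ref{walklemma} repeatedly,
always to the first remaining entry. This gives
\[
Z_nS_n(B)=\sum_\Omega J^\Omega Z_{n+n(\Omega)}\,,
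\]
where $\Omega$ runs over the families of walks that pair up the entries of
$B$, each walk leading from the earlier entry to the later one. The factors
$J^\omega$ of the walks are multiplied and their visits are added. The
range of $\Omega$ does not depend on $n$, and all terms are nonnegative.
Consequently
\begin{eqnarray*}
\sum_{\omega:x\to y}w(\omega)S_{n(\omega)}(B)
&=&\frac1Z\sum_{\omega,\Omega}J^\omega J^\Omega Z_{n(\omega)+n(\Omega)}
=\sum_\Omega J^\Omega\frac{Z_{n(\Omega)}}{Z}\,G_{n(\Omega)}(x,y)
\\
&\leq&S(B)\,G(x,y)\,,
\end{eqnarray*}
by Lemma \ref{repel}. Take $B=A\backslash y$ and sum over $y\in A$.
\end{proof}

For the lower bound we need the weight of the walks through a given site,
and the loss of correlation that a walk causes.

\begin{lemma}
\label{treelemma}
In an admissible ferromagnet:
\begin{itemize}
\item[(a)] The walks $\omega:x\to y$ that visit $z$ have total weight
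$\sum w(\omega)\leq G(x,z)H(z,y)$.
\item[(b)] If $R$ is the set of sites visited by $\omega$ and $B$ has even
length, then
\begin{equation}
\label{tree1}
S(B)-S_{n(\omega)}(B)\leq\sum_{z\in R}\;\sum_{u,v\in B}
H(z,u)G(z,v)\,S(B\backslash\{u,v\})\,,
\end{equation}
with the inner sum over ordered pairs of distinct entries.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cut $\omega$ at its first visit to $z$, producing $\omega_1:x\to z$.
Either $\omega=\omega_1$ and $z=y$, or $\omega$ continues with a step to
some $z'$ and a walk $\omega_2:z'\to y$. In the second case
$n(\omega)=n(\omega_1)+n(\omega_2)$, so that
$w(\omega)=w(\omega_1)J_{zz'}w_{n(\omega_1)}(\omega_2)$. The sum over
$\omega_2$ gives $G_{n(\omega_1)}(z',y)\leq G(z',y)$. The sum over
$\omega_1$ is at most $G(x,z)$.

(b) Suppose some entry $u$ of $B$ lies in $R$. By Theorem \ref{ineq}(a),
$S(B)\leq\sum_vG(u,v)S(B\backslash\{u,v\})$. Since $H(u,u)\geq1$ and
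$S_{n(\omega)}(B)\geq0$, this implies (\ref{tree1}).

Suppose now that no entry of $B$ lies in $R$. Multiply every coupling with
an endpoint in $R$ by $s\in[0,1]$, and mark the resulting correlations by a
superscript $s$. At $s=0$ the sites of $R$ decouple, so the Griffiths
inequalities give $S_{n(\omega)}(B)\geq S^0_{n(\omega)}(B)=S^0(B)$. Further,
\[
\frac{d}{ds}S^s(B)\leq\sum_{z\in R}\sum_{z'}J_{zz'}
\big[S^s(z,z',B)-G^s(z,z')S^s(B)\big]\,,
\]
the brackets being nonnegative. Apply Theorem \ref{ineq}(a) at $z$ and then
at $z'$. This bounds the bracket by
$\sum_{u,v}G^s(z,v)G^s(z',u)S^s(B\backslash\{u,v\})$, which is largest at
$s=1$. Integrating over $s$ yields (\ref{tree1}), with $JG$ in place of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}(b)]
By Lemma \ref{walklemma},
\[
D(x,A)=\sum_{y\in A}\;\sum_{\omega:x\to y}w(\omega)
\big[S(A\backslash y)-S_{n(\omega)}(A\backslash y)\big]\,.
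\]
Insert (\ref{tree1}), and sum over $\omega$ at fixed $z$ using Lemma
\ref{treelemma}(a). The result is (\ref{ineq1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}(c)]
The derivative of $\log(Z_n/Z)$ with respect to the coupling of a pair
$u,v$ is $G_n(u,v)-G(u,v)\leq0$. Switching off all couplings not internal to
$U$ can therefore only raise the weight of a walk contained in $U$. So the
walks from $x$ to a site $u$ that stay in $U$ have total weight at most
$G^U(x,u)$. Any other walk $x\to y$ consists of such a walk $\omega_1$, a
first step from $u\in U$ to some $v\notin U$, and a walk $v\to y$. As in
Lemma \ref{treelemma}(a), the last piece sums to
$G_{n(\omega_1)}(v,y)\leq G(v,y)$.
\end{proof}

\section{Gaussian limits above four dimensions}

We turn to the nearest neighbor model on $\Z^d$, $d\geq5$, and let $\rho$ be
as in part (ii) or (iii) of the Theorem. By the Griffiths inequalities the
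correlation functions in finite sets $\Lambda$ increase to translation
invariant limits as $\Lambda\uparrow\Z^d$. If $G(0,0)<\infty$, the Wick
bound from Theorem \ref{ineq}(a) shows that the limits are the moments of a
unique probability measure. Theorem \ref{ineq}(a),(b) carry over to it by
monotone convergence. Set
\[
\chi(\beta)=\sum_xG(0,x)\,,\qquad
\beta_c=\sup\{\beta:\chi(\beta)<\infty\}\,.
\]

Let $\varepsilon(p)=2\sum_j(1-\cos p_j)$ and
$I_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}dp/\varepsilon(p)$. We need two further
published results.

{\bf Infrared bound} \cite{FSS}: on a torus of even side length the Fourier
transform of the two-point function is at most $1/(\beta\varepsilon(p))$ at
every nonzero momentum $p$.

{\bf Sobolev inequality} \cite{Var}: with $d_*=2d/(d-2)$, every
$\eta\in\ell^2(\Z^d)$ obeys $\|\eta\|_{d_*}\leq C_d\|\nabla\eta\|_2$.

In case (ii) the model is admissible for all $\beta$. In case (iii) put
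$\beta_1=2I_d+1$ and $h_0=2dK\beta_1+1$, and take $\delta\leq1/4$ from
Proposition \ref{nearIsing} in Appendix B. The model is then admissible for
$\beta\leq\beta_1$, and $\mu_2\geq1/2$. The next lemma shows that this range
extends beyond $\beta_c$.

\begin{lemma}
\label{IRlemma}
One has $1/(2d\mu_2)\leq\beta_c\leq I_d/\mu_2$. For $0<\beta<\beta_c$,
\begin{equation}
\label{IR1}
0\leq\hat G(p)\leq\frac1{\beta\varepsilon(p)}\,,\qquad
\chi(\beta)\geq\frac1{2d(\beta_c-\beta)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\beta<\beta_c$ be such that the model is admissible. Since
$\chi<\infty$,
\[
\vartheta_R:=\sum_{u\in B_R,\,v\notin B_R}G^{B_R}(0,u)J_{uv}
\leq2d\beta\sum_{|u|_\infty=R}G(0,u)\longrightarrow0
\qquad(R\to\infty)\,.
\]
Let $G^{(N)}$ and $\chi^{(N)}$ refer to the torus of even side $N>2R+2$. Sum
(\ref{ineq2}) over $y$, with $U=B_R$. This gives
\[
\sum_y\big[G^{(N)}(0,y)-G^{B_R}(0,y)\big]\leq\vartheta_R\,\chi^{(N)}\,,
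\]
and so $\chi^{(N)}\leq\chi/(1-\vartheta_R)$ for large $R$. The summands are
nonnegative, and $G^{B_R}(0,\cdot)\to G(0,\cdot)$ in $\ell^1$. Hence the
Fourier transform of $G^{(N)}$ approaches the continuous function $\hat G$
uniformly on the torus momenta. The first part of (\ref{IR1}) follows, with
$\hat G\geq0$ because $G$ is a covariance.

Integrating over $p$ gives $\mu_2\leq G(0,0)\leq I_d/\beta$. Therefore
$\beta_c\leq I_d/\mu_2$. In case (iii) this conclusion is justified because
$I_d/\mu_2<\beta_1$. In both cases the model is thus admissible on an
interval $[0,\beta']$ with $\beta'>\beta_c$.

On that interval let $\chi_\Lambda=\max_x\sum_yG^\Lambda(x,y)$. The
inequality $U_4\leq0$ gives
$0\leq\partial_\beta\chi_\Lambda\leq2d\chi_\Lambda^2$ almost everywhere. So
$1/\chi_\Lambda$, and with it the limit $1/\chi$, is Lipschitz with constant
$2d$. The limit vanishes for $\beta>\beta_c$ and equals $1/\mu_2$ at
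$\beta=0$. This proves the remaining claims.
\end{proof}

From now on $C$ denotes constants that depend only on $d$ and $r$. Let
$\xi$ be the indicator function of $B_{rL}$, and put $\eta=G\xi\geq0$. Let
$Y$ be the field (\ref{i4}) with $f=\xi$. The smeared tree diagram is
\begin{equation}
\label{tau1}
\tau:=\Sigma_L^{-2}\sum_{x,y,u,v\in B_{rL}}\cT(x,y;u,v)
=\Sigma_L^{-2}\sum_z\eta(z)^2\big(\xi+J\eta\big)(z)^2\,.
\end{equation}

\begin{lemma}
\label{taulemma}
For $0<\beta<\beta_c$ one has $\av{Y^2}\leq C$ and $\tau\leq CL^{4-d}$.
\end{lemma}

\begin{proof}
The function $\kappa=1_{B_L}*1_{B_L}$ is nonnegative and is at least $L^d$
on $B_L$. The convolution $G*\kappa$ is positive definite, so it is bounded
by its value $\Sigma_L$ at the origin. As $B_{rL}$ is covered by $r^d$
translates of $B_L$,
\begin{equation}
\label{tau2}
\|\eta\|_\infty\leq C\,\Sigma_LL^{-d}\,,\qquad
(\xi,\eta)\leq C\,\Sigma_L\,.
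\end{equation}
The second bound says that $\av{Y^2}\leq C$. Next, (\ref{IR1}) gives
$\varepsilon\hat G^2\leq\hat G/\beta$. By the Sobolev inequality and
Parseval's identity,
\begin{equation}
\label{tau3}
\|\eta\|_{d_*}^2\leq C\|\nabla\eta\|_2^2\leq\frac C\beta\,(\xi,\eta)
\leq\frac{C\,\Sigma_L}\beta\,.
\end{equation}
H\"older's inequality then yields
$\Sigma_L\leq(\xi,\eta)\leq CL^{(d+2)/2}(\Sigma_L/\beta)^{1/2}$, that is
\begin{equation}
\label{tau4}
\beta\,\Sigma_L\leq CL^{d+2}\,.
\end{equation}
Since $\|J\eta\|_4\leq2d\beta\|\eta\|_4$, we obtain from (\ref{tau1})
\[
\Sigma_L^2\,\tau\leq2\|\eta\|_\infty(\xi,\eta)+8d^2\beta^2\|\eta\|_4^4\,.
\]
The first term is at most $C\Sigma_L^2L^{-d}$. In the second we use
$d_*<4$, which is where $d>4$ enters. By (\ref{tau2}) and (\ref{tau3}),
\[
\beta^2\|\eta\|_4^4\leq\beta^2\|\eta\|_\infty^{4-d_*}\|\eta\|_{d_*}^{d_*}
\leq C\,\Sigma_L^2\big(\beta\,\Sigma_LL^{-2d}\big)^{2-d_*/2}\,.
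\]
Finally $2-d_*/2=(d-4)/(d-2)$, and (\ref{tau4}) bounds the right hand side
by $C\Sigma_L^2L^{4-d}$.
\end{proof}

The passage from the tree diagram to the generating function follows the
pattern of \cite{Aiz,ADC}.

\begin{proof}[Proof of parts (ii) and (iii) of the Theorem]
Only (\ref{i6}) remains to be shown. Let $\beta<\beta_c$ and
$\sigma^2=\av{X^2}$. Since $|f|\leq\xi$, we have $\sigma^2\leq\av{Y^2}$, and
Theorem \ref{ineq}(a),(b) give for $l\geq2$
\[
\big|\av{X^{2l}}-(2l-1)\sigma^2\av{X^{2l-2}}\big|
\leq(2l-1)(2l-2)(2l-3)\,\tau\,\av{Y^{2l-4}}\,.
\]
The Wick bound gives $\av{Y^{2j}}\leq(2j-1)!!\,\av{Y^2}^j$, and the same
right hand side bounds $\av{X^{2j}}$. Thus $M(\zeta)=\av{e^{\zeta X}}$ is
entire, and comparison of Taylor coefficients shows
\[
\big|M'(\zeta)-\sigma^2\zeta M(\zeta)\big|
\leq\tau\,|\zeta|^3e^{|\zeta|^2\av{Y^2}/2}\,.
\]
Integrate the derivative of $e^{-\sigma^2\zeta^2/2}M(\zeta)$ along the
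segment from $0$ to $\zeta$. This gives
\[
\big|M(\zeta)-e^{\sigma^2\zeta^2/2}\big|
\leq\frac\tau4\,|\zeta|^4e^{|\zeta|^2\av{Y^2}/2}\,,
\]
and Lemma \ref{taulemma} yields (\ref{i6}).

The correlation functions are suprema over $\Lambda$ of continuous
nondecreasing functions of $\beta$, so they are left continuous in $\beta$.
In particular $G(0,0)\leq I_d/\beta_c$ at $\beta_c$. The moments of $X$
converge as $\beta\uparrow\beta_c$ and obey the Wick bound uniformly.
Hence (\ref{i6}) holds at $\beta_c$ as well.
\end{proof}

\section{Conclusions}

Log-concavity of the normalized moments $a_k$ makes the random walk
representation of a scalar ferromagnet self-repelling on average. From this
we obtained the Gaussian, tree diagram, and Simon--Lieb inequalities on
arbitrary finite graphs. In particular the Lee--Yang property implies the
Lebowitz inequality. Triviality above four dimensions follows for a class
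that contains both previously known ones, and for all bounded spins in a
neighborhood of the Ising measure.

The method leaves the higher orders of Yu's question open. It also gives
only the lower bound (\ref{IR1}) on the divergence of the susceptibility.
A matching upper bound for $d\geq5$, and triviality in $d=4$, would require
refinements of (\ref{ineq1}) like those available in the Griffiths--Simon
class \cite{Aiz,ADC}.

\appendix

\section{Ultra sub-Gaussian single spin measures}

Recall that $\rho$ is ultra sub-Gaussian exactly when the ratios
\begin{equation}
\label{A1}
r_k=\frac{a_{k+1}}{a_k}=\frac{\mu_{2k+2}}{(2k+1)\mu_{2k}}
\end{equation}
are nonincreasing.

{\bf Lee--Yang measures.} Suppose that $\int e^{c\phi^2}d\rho<\infty$ for
some $c>0$ and that $F_0$ has only imaginary zeros. Havrilla, Nayar, and
Tkocz \cite{HNT} proved that $\rho$ is then ultra sub-Gaussian. Their
argument applies Newton's inequalities to the Hadamard product of $F_0$.
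The Griffiths--Simon measures are among these \cite{SG}.

There are Lee--Yang measures outside both earlier classes. Let $\sigma$ be
an Ising spin and let $\psi$ be independent of it, with density
proportional to $\psi^2e^{-\psi^2/2}$. The law of $\sigma+\epsilon\psi$ has
\[
F_0(h)=(1+\epsilon^2h^2)\,e^{\epsilon^2h^2/2}\cosh h\,.
\]
Here $(\log F_0)'''\sim4/h^3>0$ as $h\to\infty$. This violates the GHS
inequality, which all Griffiths--Simon measures obey. For small $\epsilon$
the density has two peaks on the positive axis, so it is not of the form
$e^{-W(\phi^2)}$ with $W$ convex either.

{\bf Densities $e^{-W(\phi^2)}$.} Let $W$ be $C^1$ on $[0,\infty)$ and either
convex or a polynomial, with $W(s)\geq cs$ for some $c>0$ and all large $s$.
Let $\E_k$ be the expectation for $s=\phi^2$ in the probability measure
proportional to $\phi^{2k+2}\rho(d\phi)$. Integration by parts gives
$1/r_k=2\E_k[W'(s)]$. With $\bar s=\E_k[s]$ it follows that
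\begin{equation}
\label{A2}
\frac1{r_{k+1}}-\frac1{r_k}
=\frac2{\bar s}\,\E_k\big[(s-\bar s)\big(W'(s)-W'(\bar s)\big)\big]\,.
\end{equation}
For convex $W$ this is nonnegative, which recovers the class of
\cite{BFSp}. The condition on the $a_k$ is preserved under limits in which
the moments converge.

Now let $W$ be any polynomial of degree at least two with positive leading
coefficient. There is an $s_0$ such that $W'$ is increasing on
$[s_0,\infty)$ and $W'(s_0)=\max_{[0,s_0]}W'$. The integrand in (\ref{A2})
is then nonnegative as soon as $\bar s\geq s_0$. Since
$\bar s=\mu_{2k+4}/\mu_{2k+2}\geq\mu_2$, the measure is ultra sub-Gaussian
whenever $\mu_2\geq s_0$. Replacing $W(s)$ by $W(s)-cs$ leaves $s_0$
unchanged, while $\mu_2\to\infty$ as $c\to\infty$. Hence
$e^{-P(\phi)+c\phi^2}$, with $P(\phi)=W(\phi^2)$, is ultra sub-Gaussian for
all sufficiently large $c$. For $P=\phi^6-3\phi^4$, for example, one can
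take $s_0=2$.

{\bf Blume--Capel spins.} The spin takes the values $0,\pm1$ with weights
$e^{-\Delta\phi^2}$. Then $r_0=2/(2+e^\Delta)$, and $r_k=1/(2k+1)$ for
$k\geq1$. So $\rho$ is ultra sub-Gaussian if and only if
$\Delta\leq\log4$. For larger $\Delta$ a single site already has $U_4>0$,
so in this family the condition is necessary and sufficient for
(\ref{i5}). The upper bound $U_4\leq0$ for these three-point measures is
contained in the work of Ellis, Monroe, and Newman \cite{EMN}. For
$\log2<\Delta\leq\log4$ the tree diagram bound and triviality appear to be
new.

\section{Spins close to the Ising measure}

A small mass placed outside $[-1,1]$ can destroy the log-concavity of the
$a_k$. It does not affect (\ref{site2}) on a bounded range of fields.

\begin{proposition}
\label{nearIsing}
For $K\geq1$ and $h_0>0$ there is a $\delta\in(0,1/4]$ such that every even
probability measure on $[-K,K]$ with $\int(\phi^2-1)^2d\rho\leq\delta$
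satisfies (\ref{site2}) for $|h|\leq h_0$.
\end{proposition}

\begin{proof}
For all $h$ we have $V_0(h)\geq V_0(0)=\mu_2\geq1-\sqrt\delta\geq1/2$. By
(\ref{A1}), $r_N\leq K^2/(2N+1)$. The identity (\ref{site3}) holds for every
$\rho$, and it gives $g_k\leq K^2/(2k+1)$. By (\ref{site1}) there is
therefore a $k_0$, depending only on $K$ and $h_0$, such that $V_k\leq1/2$
on $[-h_0,h_0]$ for all $k\geq k_0$.

It remains to treat $1\leq k<k_0$. As $\delta\to0$ each moment $\mu_{2j}$
tends to $1$, uniformly in $\rho$, and it is bounded by $K^{2j}$. By
(\ref{zb3}), $V_k$ then converges to its Ising counterpart uniformly on
$[-h_0,h_0]$. In the Ising case $\rho^{(k)}$ has a density on $[-1,1]$, so
the maximum of that counterpart on $[-h_0,h_0]$ is strictly less than $1$.
For small $\delta$ we conclude that $V_k\leq1-\sqrt\delta\leq V_0$.
\end{proof}

\end{document}
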